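\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\widetilde{\mathcal C}}
\newcommand{\G}{\widetilde{\mathcal G}^{\Z}_r}
\newcommand{\AC}{\widetilde{\mathcal{AC}}}
\newcommand{\ts}{\widetilde\sigma}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\title[A short proof of Di Prisa's factorization theorem]{A short proof of Di Prisa's factorization theorem for strongly invertible knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Prisa proved that the equivariant Blanchfield pairing and the equivariant signature of a strongly invertible knot factor through a concordance group of equivariant Seifert forms. His proof constructs an invariant $3$-manifold in the $4$-ball by topological transversality. We replace that construction by a lemma on unimodular lattices. The lemma also gives a converse: the two invariants together determine the concordance class of the Seifert form.
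\end{abstract}

\maketitle

\section{Introduction}

A \emph{directed strongly invertible knot} is a knot $K\subset S^3$ together with a half-turn $\rho$ that preserves $K$ and whose axis meets $K$ in two points, and an oriented half-axis $h$ joining these points. The topological equivariant concordance classes of such knots form a group $\CC$ \cite{Sa,MP,DP}. We are concerned with two homomorphisms
\[
\Psi\colon\CC\to\AC,\qquad \ts\colon\CC\to\Z .
\]
The first is the equivariant Blanchfield pairing of Miller and Powell \cite{MP}. The second is the equivariant signature of Alfieri and Boyle \cite{AB}. Both definitions are recalled below.

An \emph{equivariant Seifert form} is a finitely generated free abelian group $M$ with a bilinear form $\theta\colon M\times M\to\Z$ and an involution $\rho$, such that $\theta-\theta^t$ is unimodular and $\theta(\rho x,\rho y)=\theta(y,x)$. It is \emph{metabolic} if $\theta$ vanishes on a $\rho$-invariant subgroup of half rank. Put $-M=(M,-\theta,\rho)$; the form $(M,-\theta^t,\rho)$ used in \cite{DP} is isomorphic to this one via $\rho$. Two forms are \emph{concordant} if $M_1\oplus-M_2$ is metabolic. The concordance classes make up Di Prisa's group $\G$.

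A \emph{type $0$ surface} for $K$ is a connected $\rho$-invariant Seifert surface $F$ that meets the axis exactly in $h$, such that cutting $F$ along $h$ leaves two boundary circles with linking number $0$. It gives an equivariant Seifert form $M_F=(H_1(F),\theta,\rho_*)$, where $\theta(x,y)=\lk(x^+,y)$.

\begin{mainthm}[{Di Prisa \cite[Theorem 1.1]{DP}}]\label{A}
The rule $K\mapsto[M_F]$, for any type $0$ surface $F$, is a well-defined homomorphism $\Phi_r\colon\CC\to\G$. There are homomorphisms $\beta\colon\G\to\AC$ and $s\colon\G\to\Z$ such that
\[
\beta\circ\Phi_r=\Psi\qquad\text{and}\qquad s\circ\Phi_r=\ts .
\]
\end{mainthm}

\subsection*{The known proof}
To my knowledge the only earlier proof is the one in \cite{DP}. (Later work \cite{DS,J} studies equivariant rational concordance.) Its main task is to show that $\Phi_r$ is well defined, which takes four steps:
\begin{enumerate}
\item turn an invariant slice disc into slice discs for the butterfly link \cite[Proposition 2.12]{DP};
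\item extend a circle-valued map equivariantly over the exterior of these discs and the fixed disc \cite[Lemma 3.1]{DP};
\item use topological transversality in a quotient space to obtain an invariant $3$-manifold in $B^4$ \cite[Lemma 3.2]{DP};
\item extract an invariant metabolizer from that $3$-manifold \cite[Proposition 4.3, Theorem 4.7]{DP}.
\end{enumerate}
Then $\Psi(K)$ and $\ts(K)$ are computed from $M_F$ \cite[Theorems 4.12 and 5.13]{DP}. Steps (1)--(4) also yield an unreduced invariant $\Phi$, which does not occur in Theorem~\ref{A} and is not treated here.

\subsection*{What is new}
We keep only the two final computations. Steps (1)--(4) are replaced by the following algebraic statement, in which $\beta(M)$ and $s(M)$ are given by explicit formulas.

\begin{mainthm}\label{B}
An equivariant Seifert form $M$ is metabolic if and only if $\beta(M)=0$ and $s(M)=0$. Hence $(\beta,s)\colon\G\to\AC\oplus\Z$ is an injective homomorphism.
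\end{mainthm}

So $\Phi_r$ is simply $(\beta,s)^{-1}\circ(\Psi,\ts)$, and its concordance invariance needs no separate proof. Theorem~\ref{B} appears to be new. It also sharpens Theorem~\ref{A}.

\begin{cor}
We have $\ker\Phi_r=\ker\Psi\cap\ker\ts$, and $\ker\beta$ is infinite cyclic.
\end{cor}

Sections~\ref{alg} and~\ref{top} contain the proofs and use no result of \cite{DP}. The statement of Theorem~\ref{A} presupposes that $\Psi$ and $\ts$ are homomorphisms on $\CC$, and we use this. Since \cite{AB} is written in the smooth category, Section~\ref{inputs} shows how both facts reduce to ordinary, non-equivariant concordance.

The algebraic tools are classical. The passage between Seifert and Blanchfield forms follows Trotter \cite{Tr} and Ranicki \cite{Ra}. The removal of a nilpotent operator goes back to Levine \cite{Le} and is used for rational forms in \cite[\S6]{DP}. The new observation is that what remains is a \emph{unimodular} symmetric lattice, so that its signature is the only obstruction left.

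\section{Proof of Theorem~\ref{B}}\label{alg}

\subsection{Notation}
Put $\omega=\theta-\theta^t$ and define $e\colon M\to M$ by $\theta(x,y)=\omega(ex,y)$. The axioms give
\begin{equation}\label{id}
\omega(x,ey)=\omega((1-e)x,y),\qquad
\omega(\rho x,\rho y)=-\omega(x,y),\qquad
\rho e\rho=1-e .
\end{equation}
Let $V=M\otimes\Q$. A subspace is \emph{invariant} if both $e$ and $\rho$ preserve it. The words \emph{isotropic} and \emph{Lagrangian} refer to $\omega$. By \eqref{id}, if $L$ is invariant then so is $L^\perp$. The form $\theta$ vanishes on a Lagrangian $L$ exactly when $eL\subset L^\perp=L$. Therefore $M$ is metabolic if and only if $V$ has an invariant Lagrangian.

The operator $z=e(1-e)$ is self-adjoint for $\omega$ and commutes with $e$ and $\rho$. For large $n$ we thus have an orthogonal invariant splitting
\[
V=V_0\oplus V_1,\qquad V_0=\ker z^n,\quad V_1=z^nV,
\]
with $z$ nilpotent on $V_0$ and invertible on $V_1$.

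The symmetric form $g=\theta+\theta^t$ is preserved by $\rho$. It is nondegenerate because $g\equiv\omega \pmod 2$. Let $V^\pm$ be the $\pm1$-eigenspaces of $\rho$, and define
\[
s(M)=\sign(g|V^-)-\sign(g|V^+).
\]
Equivalently, $s(M)=-\sign q$ for the nondegenerate symmetric form
\[
q(x,y)=g(x,\rho y)=\omega((2e-1)x,\rho y).
\]

\subsection{The lattice lemma}
We use one classical fact: an indefinite unimodular symmetric bilinear form over $\Z$ has a nonzero vector of square zero \cite[Chapter V, Theorem 3]{Se}.

\begin{lemma}\label{key}
If $V_1$ has an invariant Lagrangian $L_1$ and $s(M)=0$, then $M$ is metabolic.
\end{lemma}

\begin{proof}
Enlarge $L_1$ to a maximal invariant isotropic subspace $L$ of $V$. We must show that $V'=L^\perp/L$ is zero. By maximality,
\begin{equation}\label{max}
V'\text{ has no nonzero invariant isotropic subspace.}
\end{equation}
The lattice $M'=(M\cap L^\perp)/(M\cap L)$ in $V'$ is preserved by $e$ and $\rho$. It is unimodular for $\omega$: a functional on $M'$ extends from the summand $M\cap L^\perp$ to $M$, so it is $\omega(\cdot,y)$ for some $y\in M$, and $y\in L^\perp$. The $q$-orthogonal of $L$ is also $L^\perp$, so $q$ has the same signature on $V'$ as on $V$, namely $0$.

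Since $L^\perp\subset L_1^\perp=V_0\oplus L_1$, the operator $z$ is nilpotent on $V'$. If $z^k\ne0=z^{k+1}$ on $V'$ for some $k\ge1$, then $\omega(z^kx,z^ky)=\omega(z^{2k}x,y)=0$, and $z^kV'$ contradicts \eqref{max}. So $z=0$ on $V'$, which says that $e$ is a projection. By \eqref{id},
\[
M'=E\oplus\rho E,\qquad\text{where } E=eM',\quad \rho E=(1-e)M',
\]
and both summands are isotropic. Hence $b(x,y)=\omega(x,\rho y)$ is a unimodular symmetric form on $E$, and $q\cong b\oplus b$ on $M'$.

If $b(x,x)=0$ for some nonzero $x\in E$, then the span of $x$ and $\rho x$ contradicts \eqref{max}. So $b$ is definite, and $\dim V'=2\rank E=|\sign q|=0$.
\end{proof}

\subsection{The Blanchfield pairing of a form}\label{bl}
Let $\Lambda=\Z[t^{\pm1}]$, with $\bar t=t^{-1}$. The group $\AC$ of \cite[\S4]{MP} is the Witt group of triples $(A,\Bl,\tau)$ in which
\begin{itemize}
\item $A$ is a finitely generated torsion $\Lambda$-module on which $1-t$ is invertible;
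\item $\Bl\colon A\times A\to\Q(t)/\Lambda$ is a nonsingular Hermitian pairing;
\item $\tau$ is a conjugate-linear involution with $\Bl(\tau x,\tau y)=\overline{\Bl(x,y)}$.
\end{itemize}
A \emph{metabolizer} is a $\tau$-invariant submodule equal to its own orthogonal. A triple is zero in $\AC$ exactly when its sum with some triple that has a metabolizer again has a metabolizer.

Given $M$, extend $\omega$ sesquilinearly to $\Lambda\otimes M$ and to $\Q(t)\otimes M$. Let $R=e+t^{-1}(1-e)$, acting on $\Lambda\otimes M$. Then $\det R$ equals $1$ at $t=1$, so it is nonzero. Define
\begin{equation}\label{def}
A=\coker R,\qquad \Bl(x,y)=\varepsilon\,\omega(R^{-1}ex,y),\qquad \tau(p\otimes x)=\bar p\otimes\rho x .
\end{equation}
Here $\varepsilon=\pm1$ is the universal sign, depending only on orientation conventions, for which the intersection form of a Seifert surface is $-\varepsilon\omega$.

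We check the axioms. As $tR=1-(1-t)e$, the operators $e$ and $1-t$ are mutually inverse on the torsion module $A$. By \eqref{id}, both $\tau R\tau$ and the $\omega$-adjoint of $R$ equal $tR$. So $\tau$ acts on $A$, and for $c=R^{-1}e$ both $\tau c\tau$ and the adjoint of $c$ equal $(tR)^{-1}(1-e)=1-c$. For $x,y\in\Lambda\otimes M$ this gives
\[
\overline{\omega(cy,x)}=\overline{\omega(c\tau x,\tau y)}=-\omega((1-c)x,y)\equiv\omega(cx,y)\pmod\Lambda .
\]
Thus $\Bl$ is Hermitian and compatible with $\tau$. It is clearly well defined on $A$ in the first variable, hence in both. Since $\omega$ is unimodular, dualizing the square presentation $R$ shows that $\omega(R^{-1}x,y)$ is a nonsingular pairing on $A$. So is $\Bl$, because $e$ is invertible on $A$.

Let $\beta(M)\in\AC$ be the class of the triple \eqref{def}.

\begin{lemma}\label{dict}
$\beta(M)=0$ if and only if $V_1$ has an invariant Lagrangian.
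\end{lemma}

\begin{proof}
We first describe $A_\Q=A\otimes\Q$, with its pairing into $\Q(t)/\Q[t^{\pm1}]$. On $V_0$ the only eigenvalues of $e$ are $0$ and $1$, so there $\det R$ is a power of $t$ and $R$ is invertible. On $V_1$ we have $R=e(1-t^{-1}T)$, where $T=1-e^{-1}$ is invertible. Hence $A_\Q=V_1$, with $t$ acting as $T$ and $\tau$ as $\rho$. Each of $T$ and $e$ is a polynomial in the other, so the submodules are the subspaces preserved by $e$.

For $x,y\in V_1$, the class $\varepsilon\Bl(x,y)$ is represented by
\[
f(t)=t\,\omega((t-T)^{-1}x,y),\qquad\text{with } f(0)=0,\quad f(\infty)=\omega(x,y).
\]
If $f$ is a Laurent polynomial, it is therefore constant, and $\omega(x,y)=0$. Conversely, if $N$ is a submodule and $\omega(N,y)=0$, then $f=0$ for all $x\in N$. So a submodule has the same orthogonal for $\Bl$ as for $\omega$. Thus \emph{the metabolizers of $A_\Q$ are the invariant Lagrangians of $V_1$.}

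Suppose that $A_\Q$ has a metabolizer. The values of $\Bl$ on $A$ have denominator $\det R$, which is primitive because it equals $1$ at $t=1$. By Gauss's lemma, such a value vanishes if and only if it vanishes rationally. So the preimage in $A$ of the metabolizer is a metabolizer, and $\beta(M)=0$.

Conversely, suppose that $\beta(M)=0$. Then some triple $U$ has a metabolizer $D$, and $A\oplus U$ has a metabolizer $P$. Tensor everything with $\Q$; clearing denominators shows that $D$ and $P$ remain metabolizers. Over the principal ideal domain $\Q[t^{\pm1}]$, taking orthogonals in $A_\Q\oplus U_\Q$ is an involution on submodules that exchanges sums and intersections. Since $D\subset D^\perp=A_\Q\oplus D$, the $\tau$-invariant submodule
\[
(P\cap D^\perp)+D=(P+D)\cap D^\perp
\]
is its own orthogonal. It lies between $D$ and $D^\perp$, so it equals $L_1\oplus D$ for a metabolizer $L_1$ of $A_\Q$.
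\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $\beta(M)=0$ and $s(M)=0$, then $M$ is metabolic by Lemmas~\ref{dict} and~\ref{key}. Conversely, let $L$ be an invariant Lagrangian of $V$. Then $q$ vanishes on $L$, so $s(M)=0$. Also $L=(L\cap V_0)\oplus(L\cap V_1)$, so $L\cap V_1$ is an invariant Lagrangian of $V_1$ and $\beta(M)=0$.

Both $\beta$ and $s$ are additive, and both change sign when $M$ is replaced by $-M$. So two forms are concordant exactly when they have the same value of $(\beta,s)$. This shows at once that concordance is an equivalence relation, that $\G$ is a group, and that $(\beta,s)$ embeds it in $\AC\oplus\Z$.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{top}

First, type $0$ surfaces exist. Take a symmetric diagram of $K$ with the axis perpendicular to the page, in which $h$ is the vertical segment at the central crossing. Seifert's algorithm gives an invariant Seifert surface meeting the axis exactly in $h$ (\cite[Proposition 1]{BI}, \cite[Proposition 3.1]{HHS}). Cutting it along $h$ smooths the central crossing. Now change the diagram by spinning the upper strand of that crossing through one full turn about the axis. This equivariant isotopy creates four crossings. Exactly two of them are between different components of the smoothed link, and these are exchanged by $\rho$ and have the same sign. So the linking number changes by $+1$ or $-1$, according to the direction of the turn, and it can be made $0$.

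Let $F$ be any type $0$ surface for $K$, and put $M=M_F$.

\begin{lemma}\label{psi}
$\Psi(K)=\beta(M)$.
\end{lemma}

\begin{proof}
Let $X$ be the exterior of $K$. By definition, $\Psi(K)$ is the class of $H_1(X;\Lambda)$ with its Blanchfield pairing $\Bl_K$ and the involution induced by a lift of $\rho$ to the infinite cyclic cover. We take a lift that fixes a point over $h$.\footnote{If the base point is put on the other half-axis, the lift is composed with $t$. For that convention replace $\tau$ by $t\tau$ in \eqref{def}. The two involutions have the same invariant submodules, so all the statements above are unchanged.} It preserves the lift $F_0$ of $F$ through that point.

Let $Y$ be $X$ cut along $F$, and let $\iota_\pm\colon M\to H_1(Y)$ be the two push-offs. Let $\iota\colon\Lambda\otimes M\to H_1(X;\Lambda)$ be induced by the inclusion of $F_0$. The Mayer--Vietoris sequence gives $H_1(X;\Lambda)=\coker(\iota_+-t^{-1}\iota_-)$, with $\iota x=[\iota_+x]$. The classical formula for the Blanchfield pairing, in the form of \cite[Theorem 1.1]{FP}, is
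\[
\Bl_K(\iota x,\iota y)=-\bigl((\iota_+-t^{-1}\iota_-)^{-1}\iota_+x\bigr)\cdot y,
\]
where the dot is the sesquilinear intersection form of $F$.

By Alexander duality we may identify $H_1(Y)$ with $M$, so that $m\in M$ is the class whose linking functional is $\omega(m,\cdot)$. Then $\iota_+=e$ and $\iota_-=e-1$, so $\iota_+-t^{-1}\iota_-=R$. Since $e$ is invertible on $\coker R$, the map $\iota$ induces an isomorphism $A\to H_1(X;\Lambda)$. By the formula it is an isometry. The lift of $\rho$ inverts $t$ and acts on $F_0$ as $\rho$, so it corresponds to $\tau$.
\end{proof}

We recall the definition of $\ts$ from \cite{AB}, with the half-axes labelled as in \cite{DP}. Let $\Sigma$ be the double cover of $B^4$ branched over an invariant surface bounded by $K$. Let $\tilde\rho$ be the lift of $\rho$ that fixes the preimage of $h$, and let $\Delta$ be its fixed surface. Take the band along $h$ that turns $K$ into a two-component link with linking number $0$, and let $\gamma$ be an edge of this band parallel to $h$. Then
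\[
\ts(K)=\sign(\Sigma,\tilde\rho)-\Delta\cdot\Delta' ,
\]
where $\Delta'$ is a push-off of $\Delta$ bounded by the preimage of $\gamma$. The first term is the signature of the intersection form on the $+1$-eigenspace of $\tilde\rho_*$, minus that on the $-1$-eigenspace.

\begin{lemma}\label{sig}
$\ts(K)=s(M)$.
\end{lemma}

\begin{proof}
(Compare \cite[Proposition 13]{BI} and \cite[Theorem 5.13]{DP}.) Branch over $F$ pushed into $B^4$. Let $N=F\times[-1,1]\subset S^3$ be a thickening on which $\rho(x,u)=(\rho x,-u)$. By \cite[Theorem 3 and its proof]{GL}, $\Sigma$ consists of two copies of $B^4$ glued along $N$ by $(x,u)\mapsto(x,-u)$, and the Mayer--Vietoris isomorphism $H_2(\Sigma)\to H_1(F)$ carries the intersection form to $g$.

Consider the lift that applies $\rho$ and exchanges the two balls. Its fixed points lie in $N$, where it acts by $(x,u)\mapsto(\rho x,u)$. So its fixed set is the disc $\Delta=h\times[-1,1]$, and this lift is $\tilde\rho$. Exchanging the balls changes the sign of the Mayer--Vietoris map, so $\tilde\rho_*$ corresponds to $-\rho_*$. Hence $\sign(\Sigma,\tilde\rho)=s(M)$.

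Since $F$ has type $0$, we can take $\gamma$ to be a parallel copy of $h$ in $F$. Then $\Delta'=\gamma\times[-1,1]$ is disjoint from $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemmas~\ref{psi} and~\ref{sig},
\[
(\beta,s)[M_F]=(\Psi(K),\ts(K))
\]
for every $K$ and every type $0$ surface $F$ for $K$. By Theorem~\ref{B}, $(\beta,s)$ is an injective homomorphism. So $\Phi_r=(\beta,s)^{-1}\circ(\Psi,\ts)$ is a homomorphism $\CC\to\G$. It sends $K$ to $[M_F]$ for every such $F$, and it satisfies $\beta\circ\Phi_r=\Psi$ and $s\circ\Phi_r=\ts$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The first claim follows from the formula for $\Phi_r$. The rank of a form is even, so $s$ takes even values, and by Theorem~\ref{B} it embeds $\ker\beta$ in $2\Z$. The form with
$\theta=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$\rho=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$
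has $A=0$ and $s=-2$, so it generates $\ker\beta$.
\end{proof}

\section{Appendix: the two given homomorphisms}\label{inputs}

We explain why $\Psi$ and $\ts$ are invariants of topological equivariant concordance. This shows that the constructions we have removed are not hidden in them.

\subsection*{The map $\Psi$}
Miller and Powell work in the topological category \cite[\S4]{MP}. For any slice disc $D$, the classes in $H_1(X;\Lambda)$ having a nonzero integer multiple that dies in $H_1(B^4\setminus D;\Lambda)$ form a self-orthogonal submodule. This classical submodule depends only on $D$, so it is invariant whenever $D$ is.

\subsection*{The map $\ts$}
Let $\bar K$ be the knot $(K\cup h)/\rho$ in $S^3/\rho\cong S^3$, studied in \cite{BI}. We prove the formula
\begin{equation}\label{quot}
\ts(K)=\sigma(K)-2\sigma(\bar K),
\end{equation}
where $\sigma$ is the ordinary knot signature. The formula and this argument for it are due to Di Prisa \cite[\S5]{DP}.

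Remove an invariant open strip around $h$ from a type $0$ surface $F$. The resulting oriented surface has two boundary circles with linking number $0$, so it induces the zero framing on each. Its quotient $\bar F$ is a spanning surface for a copy of $\bar K$, and is a deformation retract of $F/\rho$. Passing from cycles in $S^3/\rho$ to their full preimages doubles linking numbers. So $\bar F$ induces the zero framing on its boundary, and under the transfer isomorphism $H_1(\bar F;\Q)\cong V^+$ the form $g|V^+$ is twice the Gordon--Litherland form of $\bar F$. For a spanning surface with zero framing, that form has the signature of the knot \cite[Corollary 5]{GL}. Hence $\sign(g|V^+)=\sigma(\bar K)$. Since $\sign g=\sigma(K)$, Lemma~\ref{sig} gives \eqref{quot}.

An equivariant connected sum of knots $K$ gives an ordinary connected sum of the knots $\bar K$, so \eqref{quot} is additive. It remains to see that an equivariant concordance $C\subset S^3\times I$ from $K_0$ to $K_1$ gives a concordance from $\bar K_0$ to $\bar K_1$. Here local flatness has its equivariant meaning, as in the tubular neighbourhood arguments of \cite[\S3, \S4.3]{DP}: near a fixed point on $C$, both $\rho$ and $C$ are linear in one chart. Sections~\ref{alg} and~\ref{top} do not depend on this convention.

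The involution reflects $C$ in two arcs, which cut the fixed annulus into two rectangles. By the definition of directed concordance, one rectangle contains both chosen half-axes. Its union with $C/\rho$ is an annulus from $\bar K_0$ to $\bar K_1$ in the manifold $W=(S^3\times I)/\rho$. This annulus is clearly locally flat away from the two arcs. Along them, choose coordinates $(u,v,w)\in\R\times\R\times\mathbb C$ with $\rho(u,v,w)=(u,v,-w)$ and $C=\{v=0,\ w\in\R\}$. In the coordinates $(u,v,w^2)$ on $W$ the annulus is the bent plane
\[
\{v=0,\ w^2\ge0\}\cup\{v\ge0,\ w^2=0\},
\]
which is locally flat.

Finally, $W$ is simply connected because $\rho$ has a fixed point \cite[Corollary II.6.3]{Br}. So $H_2(W)$ is free, and it vanishes because $H_2(W;\Q)=0$ by transfer. Thus $W$ is a simply connected homology $S^3\times I$, and in fact is homeomorphic to $S^3\times I$ \cite{FQ}. Concordance invariance of the ordinary signature, applied to both terms of \eqref{quot}, gives $\ts(K_0)=\ts(K_1)$.

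\end{document}
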